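# Nash Flows Over Time with Tolls Converge to a Steady State

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider networks of Vickrey bottlenecks in which every particle minimizes its travel time plus constant edge tolls. Rosner, Schröder and Vargas Koch constructed steady states of this model from a linear program, and observed that an equilibrium may never reach one. Graf, Ritter and Vargas Koch then showed that the queues approach the *set* of steady states, provided that tolls are integral and the inflow is strictly below the minimum cut capacity.

We prove that every equilibrium converges to a *single* steady state, for every inflow rate and all nonnegative real tolls. Each queueing time is an affine function of time up to a vanishing error, and these functions come from an optimal dual solution. We also extend the result of Graf et al. to users who value time differently.

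## 1 Introduction

Flows over time go back to Ford and Fulkerson [4]. In their game-theoretic version, each edge is a Vickrey bottleneck [12]: inflow in excess of the capacity waits in a queue. Koch and Skutella [8] described the equilibria of this model by thin flows, and Cominetti, Correa and Larré [2] proved their existence. Under constant inflow, the long-term behavior is well understood. Cominetti, Correa and Olver [3] showed that the queues freeze after finite time if the inflow $u$ is at most the minimum cut capacity $\nu_C$. Olver, Sering and Vargas Koch [9] showed that, for every $u$, the queues are eventually affine in time. Such a regime is called a *steady state*.

Rosner, Schröder and Vargas Koch [11] added constant tolls. A particle may now pay to overtake others, so later particles affect earlier ones. Equilibrium costs are then not unique, and a steady state need not be reached in finite time. Their main theorem derives steady states from a linear program, for every $u$. These states have to be installed by hand, through initial queues and extra supply at the vertices. The theorem does not say whether other equilibria come close to them.

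The strongest result on this question is due to Graf, Ritter and Vargas Koch [6], who assume $u<\nu_C$, integer tolls and positive transit times. They show that queues are bounded, that steady states correspond to optimal dual solutions, and that the distance from the queue vector to the set of these solutions tends to zero. This gives convergence when the dual optimum is unique. It leaves out the range $u\ge\nu_C$, and it does not exclude that an equilibrium drifts forever along the set of steady states.

### 1.1 Our Contribution

Our main result (Theorem 7) settles both points. For every inflow rate, every equilibrium satisfies
$$q_e(\theta)=\alpha_e\theta+\beta_e+o(1)\qquad(\theta\to\infty)$$
on every edge $e$, where $q_e$ is the queueing time. The slopes are given by a thin flow, and the offsets by an optimal dual solution. After a shift of time, the limit is one of the steady states of [11] (Corollary 8). Tolls are arbitrary nonnegative reals, and the initial state is arbitrary. The examples in [11, Section 3] show that the $o(1)$ term cannot be dropped and that the offsets can depend on the equilibrium.

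The proof builds on three ideas from [6]: measuring time at the sink, so that tolls become shifts; adding a logarithmic correction to the potential of [3]; and averaging flows to certify optimality. Entropy functions of this kind were used earlier by Bramson [1] for FIFO networks with fixed routing. To cover $u>\nu_C$, we first determine the growth rates layer by layer and then rescale the potential, in the spirit of [9].

The main new step excludes the drift. The potential only shows that the speed of the drift is square integrable, which does not imply convergence. We show that a rising cost makes particles choose the most heavily tolled among the optimal routings, and a falling cost the least tolled. Flow conservation, on the other hand, ties every change of cost to a change in toll payments or to a deviation from the optimal flows. Together, these facts force the drift to stop.

We also consider several commodities with individual tolls (Theorem 15). Every equilibrium with bounded queues approaches the set of optimal dual solutions. Queues are bounded if the commodities share source and sink and $u<\nu_C$. In this setting we do not prove convergence to a single point.

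### 1.2 Structure of the paper

Section 2 introduces the model and the linear programs. Section 3 defines labels and determines their growth rates. Section 4 proves the main theorem, Section 5 treats several commodities, and Section 6 lists open questions.

## 2 Model

An instance consists of a directed graph $G=(V,E)$, a source $s$, a sink $t$ and an inflow rate $u>0$. Each edge has a capacity $\nu_e>0$, a transit time $\tau_e\ge0$ and a toll $c_e\ge0$. Every vertex is reachable from $s$ and can reach $t$, and no edge leaves $t$. As in [9], every directed cycle has positive transit time. In formulas about an edge $e$, the letters $v$ and $w$ denote its tail and head. We write $z^+=\max\{z,0\}$ and $z^-=(-z)^+$.

A flow over time has inflow and outflow rates $f_e^+,f_e^-$ with cumulative functions $F_e^+,F_e^-$. An initial queue is counted in $F_e^+(0)$. The queue mass is $z_e(\theta)=F_e^+(\theta)-F_e^-(\theta+\tau_e)$. The rate $f_e^-(\theta+\tau_e)$ equals $\nu_e$ if $z_e(\theta)>0$, and $\min\{f_e^+(\theta),\nu_e\}$ otherwise. The queueing time is $q_e=z_e/\nu_e$, and the exit time is $T_e(\theta)=\theta+\tau_e+q_e(\theta)$. The map $T_e$ is nondecreasing, and $F_e^+=F_e^-\circ T_e$.

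For a walk $P$, let $T_P$ be the composition of its exit time maps and $c(P)$ its toll. Deleting a cycle increases neither. Define
$$a_v(\theta)=\min_{P\text{ a }v\text{-}t\text{ path}}\big(T_P(\theta)+c(P)\big).$$
Then $c_v(\theta)=a_v(\theta)-\theta$ is the minimum cost of reaching $t$. We always have $a_v(\theta)\le c_e+a_w(T_e(\theta))$, and $e$ is *active* at time $\theta$ if equality holds.

**Definition 1.** A flow over time is a *dynamic equilibrium from time $T$* if, for almost all $\theta\ge T$, only active edges have positive inflow, and
$$\sum_{e\in\delta^+(v)}f_e^+(\theta)-\sum_{e\in\delta^-(v)}f_e^-(\theta)=u\,\mathbf 1_{v=s}\qquad\text{for all }v\ne t .$$

The dynamic equilibria of [11] have $T=0$ and start from the empty network. The definition also covers the deficit flows constructed there. After time $T$ all rates are at most $u+\nu(E)$, so $T_e$ and $a_v$ are Lipschitz on $[T,\infty)$.

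### 2.1 Thin Flows

**Definition 2.** A *thin flow* is an $s$-$t$ flow $\bar y$ of value $u$ with labels $\lambda\in\mathbb R^V$ such that $\lambda_s=1$ and $\lambda_w\le\max\{\lambda_v,\bar y_e/\nu_e\}$ for all $e$, with equality if $\bar y_e>0$.

A thin flow always exists [7, Theorem 6.61]; see also [9]. Let $E^>$, $E^=$ and $E^<$ contain the edges with $\lambda_w>\lambda_v$, $\lambda_w=\lambda_v$ and $\lambda_w<\lambda_v$, respectively. The conditions then say that $\bar y_e\in U_e$, where
$$U_e=\{\lambda_w\nu_e\}\text{ on }E^>,\qquad U_e=[0,\lambda_w\nu_e]\text{ on }E^=,\qquad U_e=\{0\}\text{ on }E^<.$$

We fix a thin flow in which every vertex is reachable from $s$ within $E^=\cup E^>$. Such a thin flow exists. Indeed, no flow enters or leaves the set of unreachable vertices, so their labels can be raised by a common amount until an entering edge joins $E^=$, and this can be repeated.

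It follows that $1\le\lambda_v\le\lambda_t$, since otherwise flow would enter $\{v:\lambda_v>\lambda_t\}$ and could not leave it. We put $\gamma_v=\lambda_v/\lambda_t$. If $u\le\nu_C$, we can take $\lambda\equiv1$.

### 2.2 LP Representation

Let $b_e=c_e+\tau_e/\gamma_w$ and $\varphi_e(h)=\max_{y\in U_e}yh$. The linear program of [11] and its dual can be written as
$$\min\Big\{\sum_e b_ey_e:\ y\text{ is an }s\text{-}t\text{ flow of value }u,\ y_e\in U_e\Big\},\tag{P}$$
$$\max_{d\in\mathbb R^V}\ u(d_s-d_t)-\sum_e\varphi_e(d_v-d_w-b_e).\tag{D}$$
A feasible $y$ and a vector $d$ are both optimal if and only if $y_e(d_v-d_w-b_e)=\varphi_e(d_v-d_w-b_e)$ for all $e$.

## 3 Properties of Nash Flows over Time with Tolls

We first note that equilibria exist on the unbounded time horizon, as asked in [11].

**Proposition 3.** *Every instance has a dynamic equilibrium from time $0$ that starts from the empty network.*

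*Proof.* If the inflow stops at time $n$, an equilibrium exists by [5, Theorem 3.5], as observed in [11, Section 2]. These equilibria have uniformly bounded rates. Along a subsequence, the rates therefore converge weakly and the $F_e^+$ locally uniformly. Since
$$z_e(\theta)=\max_{0\le\theta'\le\theta}\big(F_e^+(\theta)-F_e^+(\theta')-\nu_e(\theta-\theta')\big),$$
the functions $q_e,F_e^-,T_e,a_v$ converge locally uniformly to those of the limit flow. The limit conserves flow. The equilibrium condition says that $\int_0^\Theta f_e^+\cdot(c_e+a_w\circ T_e-a_v)=0$ for all $\Theta$, and this also passes to the limit. ∎

For the rest of Sections 3 and 4, fix a dynamic equilibrium from time $T$. The letter $M$ denotes constants that may change from line to line.

### 3.1 Labels

A walk is *active* at a starting time if each of its edges is active when the walk reaches it.

**Lemma 4.** *For $T\le\theta_1\le\theta_2$ we have $\theta_2-\theta_1\le M\,(a_s(\theta_2)-a_s(\theta_1))$.*

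*Proof.* Let $A_v$ be the set of times at which $v$ is reached by an active walk that leaves $s$ during $[\theta_1,\theta_2]$. It is a countable union of compact sets and is bounded by $a_s(\theta_2)$. As only active edges receive flow, $\int_{A_v}f_e^+\le\int_{A_w}f_e^-$. Integrating flow conservation at $v$ over $A_v$ and summing over $v\neq t$ gives $u(\theta_2-\theta_1)\le\nu(E)\,|A_t|$.

An active closed walk has toll zero, because $a_v$ is nondecreasing. Hence $A_t$ is covered by the finitely many intervals $[a_s(\theta_1),a_s(\theta_2)]-c(P)$, where $P$ is a simple $s$-$t$ path. ∎

Let $T'=\max_eT_e(T)$ and $\xi_0>\max_va_v(T')$. For $\xi\ge\xi_0$ define
$$\ell_s(\xi)=a_s^{-1}(\xi),\qquad\ell_t(\xi)=\xi,\qquad\ell_v(\xi)=\min_{P\text{ an }s\text{-}v\text{ path}}T_P\big(\ell_s(\xi+c(P))\big)\quad(v\ne s,t).$$
These are earliest arrival versions of the latest departure labels in [6]. They are Lipschitz, nondecreasing and unbounded. From $a_s\le c(P)+a_v\circ T_P$ and the definitions we get
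$$a_v(\ell_v(\xi))\ge\xi,\qquad\ell_w(\xi)\le T_e(\ell_v(\xi+c_e)).\tag{1}$$
In particular, $\ell_v>T'$. For $w\ne s,t$, the second inequality is tight for some entering edge. Put
$$X_e(\xi)=F_e^-(\ell_w(\xi)),\qquad k_e(\xi)=\ell_w(\xi)-\ell_v(\xi+c_e)-\tau_e .$$

**Lemma 5.** *The following hold for all large $\xi$.*

(a) *$X_e(\xi)=F_e^+(\ell_v(\xi+c_e))$ and $q_e(\ell_v(\xi+c_e))=k_e(\xi)^+$.*

(b) *Almost everywhere, $0\le X_e'\le\nu_e\ell_w'$. Moreover, $X_e'=\nu_e\ell_w'$ where $k_e>0$, and $X_e'=0$ where $k_e<0$.*

(c) *For $v\ne t$, the function $\sum_{e\in\delta^+(v)}X_e(\xi-c_e)-\sum_{e\in\delta^-(v)}X_e(\xi)-u\ell_s(\xi)\mathbf 1_{v=s}$ is constant.*

(d) *For every $w\ne t$ there is a simple $s$-$w$ path $e_1,\dots,e_m$ with $k_{e_i}(\xi+c_{e_{i+1}}+\dots+c_{e_m})\ge0$ for all $i$.*

*Proof.* (a) Outside a null set of times after $T'$, flow is conserved, only active edges receive flow, and $f_e^-(\theta)>0$ implies $\theta=T_e(\theta')$ for some $\theta'$ with $f_e^+(\theta')>0$. We discard this null set together with its images under the countably many Lipschitz maps $T_P$.

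Suppose that flow passes $v\ne t$ at a remaining time $\theta$ with $a_v(\theta)\ge\xi$. Trace this flow backwards. The $a$-values do not decrease, so all times stay above $T'$. Cycles take positive time, so we arrive at $s$. Thus $\theta=T_P(\theta_0)$ for an active walk $P$ with $a_s(\theta_0)\ge\xi+c(P)$, and hence $\theta\ge\ell_v(\xi)$. Conversely, $a_v(\theta)<\xi$ implies $\theta<\ell_v(\xi)$ by (1).

So, up to null sets, flow passes $v$ before $\ell_v(\xi)$ exactly if its $a_v$-value is less than $\xi$. For $v=t$ this is trivial. Along an active edge the $a$-value drops by $c_e$. Flow that entered $e$ by time $T$ is counted in both $F_e^+(\ell_v(\xi+c_e))$ and $F_e^-(\ell_w(\xi))$. This proves the first identity.

Let $\theta=\ell_v(\xi+c_e)$. Then $F_e^-$ takes the same value at $\ell_w(\xi)$ and at $T_e(\theta)\ge\ell_w(\xi)$, and it has slope $\nu_e$ on $[\theta+\tau_e,T_e(\theta)]$. So $q_e(\theta)>0$ implies $\ell_w(\xi)=T_e(\theta)$, that is, $k_e(\xi)=q_e(\theta)$. If $q_e(\theta)=0$, then $k_e(\xi)\le0$ by (1).

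(b) The bounds hold because $f_e^-\le\nu_e$. Where $k_e>0$, we have $X_e=F_e^-(\theta+\tau_e)+\nu_ek_e$, and $F_e^-$ has slope $\nu_e$ near $\theta+\tau_e$. Differentiating gives $X_e'=\nu_e\ell_w'$. Where $k_e<0$, the function $F_e^-$ is constant on $[\ell_w(\xi),\theta+\tau_e]$, so $X_e$ has right derivative zero.

(c) This is cumulative flow conservation at time $\ell_v(\xi)$, combined with (a).

(d) Follow edges that are tight in (1) backwards from $w$. No vertex repeats, since cycles take positive time and labels are nondecreasing. ∎

### 3.2 Growth Rates

We will use the relative entropy
$$H(\alpha,\beta)=\alpha\log\frac\alpha\beta-\alpha+\beta\ \ge\ \frac{(\alpha-\beta)^2}{2\max\{\alpha,\beta\}},\qquad H(0,\beta)=\beta .$$
We also use that two Lipschitz functions have the same derivative almost everywhere on the set where they agree.

**Lemma 6.** *For every $v$, we have $\ell_v(\xi)/\xi\to\gamma_v$.*

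*Proof.* Consider any locally uniform limit of $\ell(n\xi)/n$ and $X(n\xi)/n$ along a sequence of real scales $n\to\infty$. The limit of $\ell_s$ is bi-Lipschitz, and we use it as a new time $\theta$. This gives nondecreasing Lipschitz functions $L_v(\theta)$ and $A_e(\theta)$ that vanish at $0$, with $L_s=\theta$. It suffices to prove $L_v=\lambda_v\theta$.

By Lemma 5, for almost all $\theta$ the vector $A'$ is an $s$-$t$ flow of value $u$ with $A_e'\le\nu_eL_w'$. Equality holds if $L_w>L_v$, and $A_e'=0$ if $L_w<L_v$. Moreover, every vertex is reached from $s$ by a path along which $L(\theta)$ does not decrease. For $t$, take a path in the support of $A'$.

We go through the values $\mu$ of $\lambda$ in decreasing order. Let $S=\{v:\lambda_v\le\mu\}$. Assume that $L_w=\lambda_w\theta$ for $w\notin S$, and that $A_e=\bar y_e\theta$ for all edges entering or leaving $S$. For $\mu=\lambda_t$ this is vacuous. On the set $E[S]$ of edges inside $S$, both $A'$ and $\bar y$ are then flows with supply $u$ at $s$ and the same demands $r_v\ge0$.

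*Upper bound.* For $v\in S$ let $g_v=\max\{L_v/\mu,\theta\}$, so that $g_s=\theta$. Define
$$\Phi_S=\sum_{v\in S}r_v(g_v-\theta)-\sum_{e\in E[S]}\mu\nu_e\,(g_w-g_v)^+ .$$
The first sum equals $\sum_{E[S]}\bar y_e(g_w-g_v)$, and $\bar y_e\le\mu\nu_e$. Hence $\Phi_S\le0=\Phi_S(0)$.

Almost everywhere, $g_v'>0$ at every vertex through which $A'$ passes. If $g_w>g_v$, then $L_w>L_v$ and $A_e'=\mu\nu_eg_w'$. If $g_w<g_v$, then $A_e'=0$. If $g_w=g_v$, then $g_w'=g_v'$. Multiplying flow conservation by $\log g_v'$ and summing therefore gives
$$\sum_{e\in E[S]:\,g_w>g_v}\mu\nu_e\,g_w'\log\frac{g_w'}{g_v'}=\sum_{v\in S}r_v\log g_v' .$$
Consequently,
$$\Phi_S'=\sum_{v\in S}r_vH(1,g_v')+\sum_{e\in E[S]:\,g_w>g_v}\mu\nu_eH(g_w',g_v')\ge0 .$$
So $\Phi_S'=0$, which gives $g_w'=g_v'$ almost everywhere on $\{g_w>g_v\}$. Thus $g_w\le g_v$ at all times on all of $E[S]$. Every vertex of $S$ is reachable from $s$ inside $S$, so $L_v\le\mu\theta$ on $S$.

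*Lower bound.* If $\mu=1$, the nondecreasing paths give $L_v\ge L_s=\theta$, and we are done. Otherwise let $S'=\{v:\lambda_v<\mu\}$. Every edge leaving $S'$ satisfies $A_e\le\bar y_e\theta$. This holds by assumption if $w\notin S$, and otherwise because $A_e\le\nu_eL_w\le\mu\nu_e\theta=\bar y_e\theta$.

The values $\bar y_e$ on these edges sum to $u$, and the net flow of $A$ out of $S'$ is $u\theta$. So all these inequalities are tight, and no flow enters $S'$. In particular, $L_w\ge\mu\theta$ at the head of every edge leaving $S'$. The nondecreasing paths extend this bound to all $w\notin S'$. This proves the assumption for $S'$. ∎

## 4 Convergence to the Steady State

**Theorem 7.** *For every instance and every dynamic equilibrium from some time $T$, there is an optimal solution $d^*$ of* (D) *with $d_t^*=0$ such that, as $\theta\to\infty$:*

1. *For every edge $e$,*
$$q_e(\theta)=\Big[\Big(\frac{\lambda_w}{\lambda_v}-1\Big)\theta+\frac{\lambda_w}{\lambda_t}\,(d_v^*-d_w^*-b_e)\Big]^++o(1).$$
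2. *The cost of a particle satisfies $c_s(\theta)=(\lambda_t-1)\theta+d_s^*+o(1)$.*
3. *Every limit point of $\big(F_e^+(\lambda_v\theta)/\theta\big)_{e\in E}$ is an optimal solution of* (P).

In particular, all queues converge if $u\le\nu_C$.

The steady states of [11], called *LP-induced flows*, have queues $q_e^\circ(\theta)=(\lambda_w/\lambda_v-1)^+\theta+\gamma_wp_e$. Here $(d,p)$ has $d_t=0$ and $p\ge0$, satisfies $d_v-d_w-p_e\le b_e$ for all $e$, and attains the optimal value of (P) in the objective $ud_s-\sum_e\lambda_w\nu_ep_e$.

**Corollary 8.** *For every dynamic equilibrium, there are an LP-induced flow and a time $\theta_0$ such that $q_e(\theta_0+\theta)-q_e^\circ(\theta)\to0$ for all $e$.*

*Proof.* Let $d_v=d_v^*+(\lambda_t/\lambda_v-1)\theta_0$. The value $d_v-d_w-b_e$ does not depend on $\theta_0$ on $E^=$, so $d$ is optimal for (D). For large $\theta_0$, this value is positive on $E^>$ and negative on $E^<$. Then $p_e=(d_v-d_w-b_e)^+$ has the required properties, and item 1 gives the claim. ∎

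The proof of Theorem 7 turns the labels into a time-dependent vector $d(\xi)$ of dual variables. We show that $d'$ is square integrable, then that $d$ asymptotically satisfies the optimality conditions, and finally that $d$ converges.

### 4.1 Normalized Labels

Define
$$d_v(\xi)=\xi-\frac{\ell_v(\xi)}{\gamma_v},\qquad\rho_v=1-d_v',\qquad h_e(\xi)=d_v(\xi+c_e)-d_w(\xi)-b_e,\qquad x_e=\lambda_tX_e' .$$
Then $d_t=0$, and $\rho$ and $x$ are bounded and nonnegative. Substituting the definitions gives
$$k_e(\xi)=\Big(\frac{\lambda_w}{\lambda_v}-1\Big)\ell_v(\xi+c_e)+\gamma_wh_e(\xi).\tag{2}$$
By Lemma 6, eventually $k_e>0$ on $E^>$ and $k_e<0$ on $E^<$. On $E^=$ we have $k_e=\gamma_wh_e$. Lemma 5 therefore gives the following for almost all large $\xi$.

**(S1)** $x_e=y_e\rho_w$ for a measurable function $y_e(\xi)\in U_e$ with $y_eh_e=\varphi_e(h_e)$.

**(S2)** $\sum_{e\in\delta^+(v)}x_e(\xi-c_e)-\sum_{e\in\delta^-(v)}x_e(\xi)=u\rho_s(\xi)\mathbf 1_{v=s}$ for all $v\ne t$.

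**(S3)** The paths of Lemma 5(d) avoid $E^<$, and their edges in $E^=$ have $h_e\ge0$ at the arguments given there.

From now on, all functions of $\xi$ are restricted to a half-line on which these properties hold.

Let $\psi_v$ be functions with $\psi_t=0$ such that $x_e(\xi)\psi_v(\xi+c_e)$ and $x_e(\xi)\psi_w(\xi)$ are bounded. Multiplying (S2) by $\psi_v(\xi)$, summing and integrating gives
$$\sum_e\int_A^Bx_e(\xi)\big(\psi_v(\xi+c_e)-\psi_w(\xi)\big)\,d\xi=u\int_A^B\rho_s\psi_s\,d\xi+O(1).\tag{3}$$
The error comes from intervals of length $c_e$ at both ends, so it is uniform in $A$ and $B$.

### 4.2 Potential Function

For $\lambda\equiv1$, the next argument is a form of the potential argument in [6].

**Lemma 9.** *Every $d_v'$ is square integrable.*

*Proof.* Let $\Phi=ud_s-\sum_e\varphi_e(h_e)$. Since $\varphi_e(h_e)\ge\bar y_eh_e$,
$$\Phi(\xi)\le\sum_e\bar y_e\big(b_e+d_v(\xi)-d_v(\xi+c_e)\big)\le M .$$
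Write $\tilde\rho_e(\xi)=\rho_v(\xi+c_e)$. By (S1), almost everywhere $\varphi_e(h_e)'=y_eh_e'$, and so
$$\Phi'=u(1-\rho_s)-\sum_ey_e(\rho_w-\tilde\rho_e).$$

We have $x_e\le M\rho_w$ by (S1), and $x_e\le M\tilde\rho_e$ by (S2). As $\rho\log\rho$ is bounded, (3) applies to $\psi_v=\log\rho_v$, where we put $\psi_v=0$ if $\rho_v=0$. It yields
$$\int_A^B\Big(u\rho_s\log\rho_s+\sum_ey_e\rho_w\log\frac{\rho_w}{\tilde\rho_e}\Big)=O(1).$$
Adding the integral of $\Phi'$ gives
$$\int_A^B\Big(uH(\rho_s,1)+\sum_ey_eH(\rho_w,\tilde\rho_e)\Big)=\Phi(B)-\Phi(A)+O(1).$$
The right side is bounded above as $B\to\infty$. Hence $(\rho_s-1)^2$ and all $y_e(\rho_w-\tilde\rho_e)^2$ are integrable.

On each edge of a path from (S3), either $y_e=\lambda_w\nu_e$ or $h_e=0$. In the second case $\rho_w=\tilde\rho_e$ almost everywhere. Summing along the path bounds $|\rho_w(\xi)-1|$ by shifts of square integrable functions. Only finitely many paths occur, so $d_w'=1-\rho_w$ is square integrable. ∎

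In particular, the oscillation of $d$ on windows of fixed length tends to zero. For $n\in\mathbb N$ define
$$Y^n(\xi)=\frac1n\int_\xi^{\xi+n}y,\qquad\Gamma^n(\xi)=\sum_e\int_\xi^{\xi+n}\big(y_e(\eta)-Y_e^n(\xi)\big)h_e(\eta)\,d\eta .$$
By (S1), each integrand in $\Gamma^n$ is nonnegative. It measures how far the average flow is from complementary slackness with $h$.

**Lemma 10.** *For every $n$, the function $\Gamma^n$ is integrable.*

*Proof.* For $a\in[0,n]$, write $\Delta g=g(\cdot+a)-g$. The functions $\psi_v=\Delta d_v$ are bounded, and $\|\psi_v\|_2\le n\|d_v'\|_2$. Also $\Delta h_e(\xi)=\psi_v(\xi+c_e)-\psi_w(\xi)$. The pair $(\Delta x,\Delta\rho_s)$ satisfies (S2), so as in (3),
$$\sum_e\int_A^B\Delta x_e\,\Delta h_e=u\int_A^B\Delta\rho_s\,\psi_s+O(1).$$
By Lemma 9, both $\Delta\rho_s$ and $\Delta x_e-\Delta y_e=-\Delta(y_ed_w')$ are square integrable. Cauchy–Schwarz now bounds $\sum_e\int_A^B\Delta y_e\,\Delta h_e$ uniformly in $a$ and $B$.

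With $\eta'=\eta+a$, we have
$$\Delta y_e\Delta h_e(\eta)=\big(y_e(\eta')-y_e(\eta)\big)h_e(\eta')+\big(y_e(\eta)-y_e(\eta')\big)h_e(\eta),$$
and both terms are nonnegative. A given pair $\eta,\eta'$ lies in $[\xi,\xi+n]$ only for $\xi$ in an interval of length at most $n$. Hence $\int\Gamma^n\le\int_0^n\sum_e\int\Delta y_e\Delta h_e\,d\eta\,da<\infty$. ∎

### 4.3 Approaching Optimality

Let $\mathcal Y$ be the set of optimal solutions of (P), and fix $y^*$ in its relative interior. An edge of $E^=$ is *free* if $0<y_e^*<\lambda_w\nu_e$, and *fixed* otherwise. All solutions in $\mathcal Y$ agree on the edges that are not free. For a fixed edge, put $\sigma_e=1$ if $y_e^*=0$, and $\sigma_e=-1$ otherwise.

For quantities depending on $n$ and $\xi$, we write $A\approx B$ if $\lim_{n\to\infty}\limsup_{\xi\to\infty}|A-B|=0$.

**Lemma 11.** *We have $\operatorname{dist}(Y^n(\xi),\mathcal Y)\approx0$. Moreover, $h_e\to0$ on free edges, and $\limsup\sigma_eh_e\le0$ on fixed edges.*

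*Proof.* If a claim fails, it fails along sequences $n_i,\xi_i\to\infty$ with $n_i\int_{\xi_i}^\infty|d'|^2\to0$. Each $h_e$ then varies by $o(1)$ on $[\xi_i,\xi_i+n_i]$. Pass to a subsequence with $Y^{n_i}(\xi_i)\to Y$ and $h_e(\xi_i)\to h_e^\infty\in[-\infty,\infty]$.

Averaging (S2) shows that $Y$ is feasible for (P). By (S1), $Y_e=\max U_e$ if $h_e^\infty>0$, and $Y_e=\min U_e$ if $h_e^\infty<0$. So each term on the left of
$$\sum_e(Y_e-y_e^*)\,h_e(\xi_i)=-\sum_eb_e(Y_e-y_e^*)+o(1)$$
has nonnegative lower limit. The identity holds because $Y-y^*$ is a circulation.

The right side has a nonpositive limit, since $y^*$ is optimal. Hence $Y\in\mathcal Y$, and every term tends to zero. A free edge with $h_e^\infty\ne0$, or a fixed edge with $\sigma_eh_e^\infty>0$, would give a term bounded away from zero. ∎

A *cluster* is a connected component of the undirected graph on $V$ formed by the free edges. By Lemma 11, $d_v-d_{v'}$ converges whenever $v$ and $v'$ lie in the same cluster.

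Call a vertex *idle* if $y^*$ does not pass through it. An idle vertex forms a cluster by itself. The support of $y^*$ is acyclic, because a cycle in it would lie in $E^=$ and have positive cost. So every non-idle vertex has a path to $t$ in this support. For an idle vertex $w$,
$$d_w(\xi)=\max_Q\big(d_v(\xi)-b(Q)\big)+o(1),\tag{4}$$
where $Q$ ranges over the paths in $E^=$ to $w$ whose first vertex $v$ is the only non-idle one. Indeed, all edges of such a path are fixed with $\sigma_e=1$, so Lemma 11 gives "$\ge$". The last part of the path in (S3) gives "$\le$".

### 4.4 Excluding a Drift

The *toll payment* of a cluster $C$ under a vector $Y$ is
$$m_C(Y)=\sum_{v\in C}\sum_{e\in\delta^+(v)}c_eY_e .$$
Let $[m_C^-,m_C^+]$ be its range on $\mathcal Y$. Call $C$ *flexible* if $t\notin C$ and $m_C^-<m_C^+$.

The next lemma says that, up to an integrable error, the labels of a flexible cluster rise only when its toll payment is maximal and fall only when it is minimal.

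**Lemma 12.** *For each flexible cluster $C$, there is a Lipschitz function $D_C$ such that $D_C-d_v$ converges for all $v\in C$, with the following property. For every $\varepsilon>0$ there are $\delta,M>0$ such that, for all large $n$ and whenever $\operatorname{dist}(Y^n(\xi),\mathcal Y)\le\delta$,*
$$m_C(Y^n(\xi))\le m_C^+-\varepsilon\ \Longrightarrow\ D_C'(\xi)\le M\,\Gamma^n(\xi),$$
$$m_C(Y^n(\xi))\ge m_C^-+\varepsilon\ \Longrightarrow\ D_C'(\xi)\ge-M\,\Gamma^n(\xi).$$

*Proof.* Fix a vertex $o\in C$. A *step* traverses a free edge of $C$, either forwards with sign $+$ or backwards with sign $-$. Its residual capacity under $Y$ is $\lambda_w\nu_e-Y_e$ or $Y_e$, respectively. The toll $c(W)$ of a walk $W$ of steps is the signed sum of its edge tolls.

*Choice of walks.* Let $Y\in\mathcal Y$. The steps of positive residual capacity form a strongly connected graph on $C$. Indeed, a free edge with $Y_e=y_e^*$ is residual in both directions. Any other free edge lies on a residual cycle, as we see by decomposing the circulation $y^*-Y$.

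If $m_C(Y)<m_C^+$, choose $Y'\in\mathcal Y$ with $m_C(Y')=m_C^+$. Decomposing $Y'-Y$ gives a residual cycle in $C$ of positive toll. Walking from $o$ to this cycle, around it often enough, and back gives a closed residual walk at $o$ of positive toll. In the same way, $m_C(Y)>m_C^-$ gives one of negative toll.

There are only finitely many residual graphs, so a finite set $\mathcal W$ of such walks suffices for all $Y\in\mathcal Y$. It contains walks of both signs. By compactness, there is $\delta>0$ such that the first premise yields some $W\in\mathcal W$ with $c(W)>0$ whose steps all have residual capacity at least $\delta$ under $Y^n(\xi)$. The second premise yields such a walk with $c(W)<0$.

*Increments along a walk.* Let $R$ be the sum of the unsigned tolls of all steps of all walks in $\mathcal W$. For $W\in\mathcal W$, the definition of $h$ telescopes to
$$d_o(\eta)-d_o(\eta-c(W))=\sum_{\text{steps of }W}\pm\,h_e(\eta+r),\tag{5}$$
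where the shift $r\in[-R,R]$ depends only on the step. The signed sum of the $b_e$ does not appear in (5). It is a constant, and it must be zero because all other terms tend to zero.

If a step has residual capacity at least $\delta$ under $Y^n(\xi)$, then (S1) gives $\delta\,(\pm h_e(\eta))^+\le(y_e(\eta)-Y_e^n(\xi))h_e(\eta)$. For $n\ge3R$ it follows that
$$\int_\xi^{\xi+3R}(\pm h_e)^+\le\Gamma^n(\xi)/\delta .\tag{6}$$

*Smoothing.* Let $\kappa$ be the convolution of the uniform densities on $[0,|c(W)|]$ over all $W\in\mathcal W$, and set
$$D_C(\xi)=\int d_o(\xi+R+a)\,\kappa(a)\,da .$$
Then $D_C-d_o\to0$. For any $W\in\mathcal W$, let $\kappa_W$ be the convolution of the remaining factors. This is a bounded density, and
$$D_C'(\xi)=\frac1{|c(W)|}\int\Big(d_o\big(\xi+R+a+|c(W)|\big)-d_o(\xi+R+a)\Big)\kappa_W(a)\,da .$$
Apply (5) inside the integral. All arguments of $h$ lie in $[\xi,\xi+3R]$. So (6) gives $D_C'(\xi)\le M\Gamma^n(\xi)$ if $c(W)>0$, and $-D_C'(\xi)\le M\Gamma^n(\xi)$ if $c(W)<0$. ∎

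We now collect all possible sources of drift in one nondecreasing function. Let $Z_e$ be a primitive of $(y_e-y_e^*)\rho_w$. For a fixed edge, $I_e=\sigma_eZ_e$ is nondecreasing. For a flexible cluster, let $P_C^+$ and $P_C^-$ be primitives of $(D_C')^+$ and $(D_C')^-$. Define
$$J=\sum_{e\text{ fixed}}I_e+\sum_{C\text{ flexible}}(P_C^++P_C^-).$$
Let $Z_e^n(\xi)$ and $I_e^n(\xi)$ be the averages of $Z_e$ and $I_e$ over $[\xi,\xi+n]$. Let $J^n$ be $J$ with $I_e^n$ in place of $I_e$. Finally, put
$$(\mathcal Lz)_v=\sum_{e\in\delta^+(v)}y_e^*(z_v-z_w),\qquad B_{Ce}=\sigma_e(\mathbf 1_{v\in C}-\mathbf 1_{w\in C}).$$

**Lemma 13.** *Every cluster $C$ with $t\notin C$ satisfies*
$$m_C(Y^n)\approx\mathrm{const}+\sum_{v\in C}(\mathcal Ld)_v+\sum_{e\text{ fixed}}B_{Ce}I_e^n .\tag{7}$$
*Moreover, for all $\xi'\ge\xi$, the increments of $d$ and of these $m_C(Y^n)$ between $\xi$ and $\xi'$ are bounded in absolute value by $M\,(J^n(\xi')-J^n(\xi))+\varepsilon(n,\xi)$. Here $M$ does not depend on $n$, and $\varepsilon\approx0$.*

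*Proof.* Insert $x_e=y_e^*\rho_w+Z_e'$ into (S2), use flow conservation of $y^*$, and integrate. For $v\ne t$ we obtain
$$\sum_{e\in\delta^+(v)}\Big(y_e^*\big(d_v(\xi)-d_w(\xi-c_e)\big)+Z_e(\xi-c_e)\Big)-\sum_{e\in\delta^-(v)}Z_e(\xi)=\mathrm{const}.$$
Average this over $[\xi,\xi+n]$. We have $(Z_e^n)'\approx Y_e^n-y_e^*$, and $Y^n$ is $O(1/n)$-Lipschitz. Hence
$$Z_e^n(\xi-c_e)\approx Z_e^n(\xi)-c_e\big(Y_e^n(\xi)-y_e^*\big).$$
Now sum over $v\in C$. The terms $Z_e^n(\xi)$ of free edges cancel, and $Z_e$ is constant outside $E^=$. This gives (7).

Let $\Delta=d(\xi')-d(\xi)$. Call a quantity *controlled* if it obeys a bound of the claimed form. Up to a vanishing error, $\Delta$ takes a single value $\Delta_C$ on each cluster. This value is controlled on flexible clusters by the definition of $J^n$, and on the cluster of $t$ because $d_t=0$.

On each remaining non-idle cluster, $m_C(Y^n)\approx\mathrm{const}$ by Lemma 11. So (7) shows that $\sum_{v\in C}(\mathcal L\Delta)_v$ is controlled. This is a square linear system for the remaining values $\Delta_C$, and it is nonsingular. Indeed, in a solution of the homogeneous system, a value of maximum modulus propagates along the support of $y^*$ towards $t$, and must therefore be zero.

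Thus $\Delta$ is controlled on all non-idle vertices, and by (4) on all vertices. The bound for $m_C(Y^n)$ follows from (7). ∎

**Lemma 14.** *The function $J$ is bounded.*

*Proof.* Suppose not. Then every $J^n$ is continuous, nondecreasing and unbounded. Choose $\xi_n\to\infty$ so fast that, as $n\to\infty$, the following tend to zero:

- the integral $\int_{\xi_n}^\infty\Gamma^n$;
- the error terms of Lemmas 11 and 13, uniformly on $[\xi_n,\infty)$;
- the oscillation of $h$ on windows of length $n$, uniformly on $[\xi_n,\infty)$.

*A limit system.* On $[\xi_n,\infty)$, use $j=J^n(\xi)-J^n(\xi_n)$ as a new time. The increments of $I_e^n$ and $P_C^\pm$ since $\xi_n$ are $1$-Lipschitz functions of $j$. By Lemma 13, the increments of $d$ and the bounded values $m_C(Y^n)$, for $t\notin C$, are Lipschitz functions of $j$ up to a uniformly vanishing error. This includes the intervals on which $J^n$ is constant.

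By Arzelà–Ascoli, along a subsequence all these functions converge, locally uniformly in $j$, to Lipschitz functions $\hat I_e,\hat P_C^\pm,\hat d_v,\hat m_C$ on $[0,\infty)$. We may also assume $h_e(\xi_n)\to h_e^\infty\in[-\infty,\infty]$. Then $h_e$ converges to $\hat h_e=h_e^\infty+\hat d_v-\hat d_w$. The limit has the following properties.

(i) We have $\sum\hat I_e+\sum(\hat P_C^++\hat P_C^-)=j$. On each cluster, $\hat d$ has a single value $\hat d_C$. It is zero on the cluster of $t$, and equals $\hat P_C^+-\hat P_C^-$ on flexible clusters.

(ii) For $t\notin C$, we have $\hat m_C\in[m_C^-,m_C^+]$ and $\hat m_C=\hat m_C(0)+\sum_{v\in C}(\mathcal L\hat d)_v+\sum_eB_{Ce}\hat I_e$. This follows from Lemma 11 and (7).

(iii) The function $\hat P_C^+$ is locally constant where $\hat m_C<m_C^+$, and $\hat P_C^-$ is locally constant where $\hat m_C>m_C^-$. This follows from Lemma 12 and $\int_{\xi_n}^\infty\Gamma^n\to0$.

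(iv) On fixed edges $\sigma_e\hat h_e\le0$, and $\hat I_e$ is locally constant where $\sigma_e\hat h_e<0$. The first part is Lemma 11. For the second, (S1) gives $y_e=y_e^*$ wherever $\sigma_eh_e<0$.

*The labels are constant.* Consider a time $j>0$ at which all these Lipschitz functions are differentiable, and put $z=\hat d'(j)$.

We claim that $z_C\,\hat m_C'=0$ whenever $t\notin C$. If $C$ is not flexible, $\hat m_C$ is constant. If $C$ is flexible and $z_C\ne0$, then by (iii) $\hat m_C$ attains an extremum at $j$, so $\hat m_C'=0$.

Similarly, $\hat I_e'\,(z_v-z_w)=0$ on fixed edges. For if $\hat I_e'>0$, then by (iv) $\sigma_e\hat h_e$ attains its maximum $0$ at $j$.

Differentiate (ii), multiply by $z_C$ and sum over the clusters not containing $t$. By the two observations, only one term remains:
$$0=\sum_vz_v(\mathcal Lz)_v=\sum_ey_e^*z_v(z_v-z_w)=\frac12\sum_ey_e^*(z_v-z_w)^2+\frac u2z_s^2 .$$
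The last equality uses that $y^*$ is a flow of value $u$ and that $z_t=0$. Hence $z=0$ on all non-idle vertices. So $\hat d\equiv0$ on these vertices, and by (4) on all vertices.

*The contradiction.* Now $\hat P_C^+=\hat P_C^-$. By (iii), one of the two is locally constant at every $j$, so both vanish. Thus $\sum_e\hat I_e(j)=j$. By (iv), only fixed edges with $h_e^\infty=0$ contribute to this sum.

Let $\iota\ge0$ be a limit point of $\hat I(j)/j$ as $j\to\infty$. Then $\iota\ne0$. Since $\hat m_C$ is bounded, (ii) gives $\sum_eB_{Ce}\iota_e=0$ for every cluster not containing $t$, and hence for all clusters. Using a spanning tree of free edges in each cluster, we can therefore extend $(\sigma_e\iota_e)_e$ to a signed circulation $\chi$.

On the support of $\chi$ we have $h_e(\xi_n)\to0$, so
$$\sum_eb_e\chi_e=-\lim_n\sum_e\chi_eh_e(\xi_n)=0 .$$
For small $\alpha>0$, the flow $y^*+\alpha\chi$ is feasible and thus optimal. It differs from $y^*$ on a fixed edge, which is impossible. ∎

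*Proof of Theorem 7.* By Lemma 14, each $J^n$ has a finite limit. Letting $\xi\to\infty$ and then $n\to\infty$ in Lemma 13 shows that $d(\xi)$ is Cauchy. Its limit $d^*$ has $d_t^*=0$. By Lemma 11, it satisfies complementary slackness with $y^*$, so it is optimal.

Item 1 follows from Lemma 5(a) and (2), since $\ell_v$ is continuous and unbounded.

For item 2, let $\theta=\ell_s(\xi)$. Then $\theta+c_s(\theta)=\xi=\lambda_t\theta+d_s(\xi)$.

For item 3, boundedness of $d$ gives $F_e^+(\lambda_v\theta)=X_e(\lambda_t\theta)+O(1)$. By Lemma 9, $X_e(\lambda_t\theta)/\theta$ differs by $o(1)$ from the average of $y_e$ up to $\xi=\lambda_t\theta$. By Lemma 11 and convexity, the distance from the vector of these averages to $\mathcal Y$ tends to zero. ∎

## 5 Several Commodities

Now let each of finitely many commodities $i$ have its own source, sink, rate $u_i>0$ and tolls $c_e^i\ge0$. Different values of time correspond to different multiples of one toll vector. The network starts empty.

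A flow is given by rates $g_P(\theta)$ on the simple paths of each commodity, summing to $u_i$. The measure $f_e^+\,d\theta$ is the sum, over paths $P\ni e$, of the images of $g_P\,d\theta$ under the arrival time at $e$ along $P$. Let $a_i(\theta)$ be the minimum of $T_P(\theta)+c^i(P)$ over the paths of commodity $i$. The flow is an *equilibrium* if, for almost all $\theta$, only minimizing paths have positive rate.

Let $\operatorname{dist}_i(q)$ be the length of a shortest path of commodity $i$ under the lengths $\tau+c^i+q$. Let $Q^*$ be the set of maximizers of
$$\sum_iu_i\operatorname{dist}_i(q)-\sum_e\nu_eq_e\qquad\text{over }q\ge0 .$$
This is the dual of the static minimum cost multi-commodity flow problem.

**Theorem 15.** *Consider an equilibrium with several commodities.*

1. *If the queues are bounded, then $\operatorname{dist}(q(\theta),Q^*)\to0$.*
2. *If all commodities have the same source and sink and $u=\sum_iu_i<\nu_C$, then the queues are bounded.*

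*Proof.* Almost everywhere, $f_e^+\le\nu_eT_e'$, and $f_e^+\log T_e'=\nu_eT_e'\log T_e'$ is bounded. So for almost all $\theta$ with $g_P(\theta)>0$, each $T_e$ with $e\in P$ has a positive derivative at the time when $P$ reaches $e$. By the chain rule, $\log a_i'(\theta)=\log T_P'(\theta)$ is the sum of the logarithms of these derivatives.

Fix $\Theta$. Suppose that we have times $\omega_e$ with two properties. All flow entering $e$ before $\omega_e$ departed by time $\Theta$, and all flow of $e$ that departed by time $\Theta$ enters $e$ by time $\omega_e+O(1)$. Integrating over the flow that departs by time $\Theta$ gives
$$\sum_iu_i\int_0^\Theta\log a_i'=\sum_e\nu_e\int_0^{\omega_e}T_e'\log T_e'+O(1).$$
Using $\log a_i'\le a_i'-1$ and $T_e'-1=q_e'$, we obtain
$$0\le\sum_e\nu_e\int_0^{\omega_e}H(T_e',1)\le\sum_iu_i\big(a_i(\Theta)-\Theta\big)-\sum_e\nu_eq_e(\omega_e)+O(1).\tag{8}$$

For item 1, take $\omega_e=\Theta$. The right side of (8) is bounded, so $q'$ is square integrable. Let $q(\theta_k)\to q^*$ for some $\theta_k\to\infty$. Choose $n_k\to\infty$ so slowly that $q\to q^*$ uniformly on $[\theta_k,\theta_k+2n_k]$.

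Along a subsequence, the averages of $g$ over $[\theta_k,\theta_k+n_k]$ converge to a static multi-commodity flow. It uses only shortest paths under $\tau+c^i+q^*$. As travel times and queues are bounded, it respects the capacities and saturates every edge with $q_e^*>0$. By complementary slackness, $q^*\in Q^*$.

For item 2, let $t_v(\theta)$ be the earliest arrival time at $v$ when leaving $s$ at time $\theta$, ignoring tolls. This function is Lipschitz, nondecreasing and unbounded. Let $\bar c$ be the largest toll of a path. Flow departing at time $\theta$ reaches $t$ by time $t_t(\theta)+\bar c$.

As in [10], we turn this into a bound at every vertex. Fix $\delta$ with $u\delta>2\bar c\,\nu(E)$. The flow departing in $[\theta,\theta+\delta]$ arrives during $[t_t(\theta),t_t(\theta+\delta)+\bar c]$ at rate at most $\nu(E)$. Hence $t_t(\theta+\delta)>t_t(\theta)+\bar c$. Flow departing at time $\theta$ therefore passes each of its vertices $v$ before $t_v(\theta+\delta)$, since otherwise it could not arrive before $t_t(\theta+\delta)$. So we may take $\omega_e=t_v(\Theta)$ in (8).

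Choose a static flow $y$ of value $u$ with $y_e<\nu_e$ for all $e$. Since $t_w(\Theta)\le t_v(\Theta)+\tau_e+q_e(\omega_e)$,
$$\sum_iu_i\big(a_i(\Theta)-\Theta\big)\le u\big(t_t(\Theta)-\Theta\big)+O(1)\le\sum_ey_eq_e(\omega_e)+O(1).$$
Now (8) gives $\sum_e(\nu_e-y_e)\,q_e(t_v(\Theta))\le O(1)$ for all $\Theta$, so the queues are bounded. ∎

## 6 Discussion

With one commodity, the qualitative picture from the toll-free model survives at every inflow rate. The thin flow determines how fast queues grow, and the linear program of [11] describes their limiting offsets. Tolls can prevent the limit from being reached in finite time, and they can make it depend on the equilibrium.

Three questions remain open. First, Lemma 14 uses compactness and gives no rate. The example in [11] converges exponentially fast, and we do not know whether this always happens. Second, with several commodities we obtain convergence to a single point only when the queues are bounded and $Q^*$ is a singleton. Section 4.4 relies on a common label for all particles at a vertex, which is no longer available there. Third, for commodities with different sources and sinks, we do not know whether queues stay bounded whenever the demands can be routed within the capacities.
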